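\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hypertranscendence of capillary--gravity waves]{Hypertranscendence of capillary--gravity waves on deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

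\begin{abstract}
Crapper found an elementary formula for steady water waves driven by surface tension alone. We show that no such formula persists when gravity is added. On deep water, a solitary capillary--gravity wave that is slower than the linear waves satisfies no algebraic differential equation. The same holds for every non-flat periodic wave, unless its Bond and Weber numbers form one of an explicit countable set of rational pairs. We assume neither symmetry nor small amplitude. The proof combines differential algebra with a study of the complex singularities of the wave.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When a nonlinear problem resists all attempts at an explicit solution, one may try to prove that no explicit solution exists. A strong way to do so is to show that its solutions satisfy no algebraic differential equation. This excludes every finite expression built from algebraic, elementary, elliptic, theta, hypergeometric and Painlev\'e functions by composition, inversion and integration. We carry this out for steady waves on deep water under gravity and surface tension. We first give the precise statement, and then describe its background.

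Let $g>0$ be the gravity and let $T>0$ be the surface tension divided by the density. Let $\HH^-$ and $\HH^+$ be the closed lower and upper half-planes. A steady, irrotational, two-dimensional flow of infinite depth is described by giving the position $z$ as a function of the complex potential $w\in\HH^-$. Accordingly, a \emph{wave} is a function $z$, holomorphic in a neighborhood of $\HH^-$, with $z'\neq0$ on $\HH^-$, which satisfies Bernoulli's condition
\begin{equation}\label{eq:bern}
\frac{1}{2|z'|^2}+g\Im z-\frac{T}{|z'|}\Im\frac{z''}{z'}=\text{constant}\qquad\text{on }\RR .
\end{equation}
The free surface is $z(\RR)$. Smooth free surfaces are analytic, see \cite{BDT00,KLM05}, so holomorphy across $\RR$ is not a restriction. Let $c>0$. We say that the wave is
\begin{itemize}
\item \emph{solitary} with speed $c$, if $z'(w)\to1/c$ as $|w|\to\infty$ in $\HH^-$;
\item \emph{periodic} with speed $c$ and wavelength $L>0$, if $z(w+cL)=z(w)+L$ and $z'(w)\to1/c$ uniformly as $\Im w\to-\infty$;
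\item \emph{flat}, if $\Im z$ is constant on $\RR$.
\end{itemize}
The periodic problem has two dimensionless parameters, the Bond and Weber numbers
$$\mathrm{Bo}=\frac{gL^2}{4\pi^2T},\qquad \mathrm{We}=\frac{c^2L}{2\pi T}.$$
An analytic function $f$ is \emph{differentially algebraic} if the field $\CC(f,f',f'',\dots)$ has finite transcendence degree over $\CC$. Equivalently, $P(w,f,f',\dots,f^{(n)})=0$ for some nonzero polynomial $P$ with complex coefficients. If this fails, $f$ is called \emph{hypertranscendental}. Here is our main result.

\begin{theo}\label{thm}
Let $z$ be a wave that is not flat. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $z$ is solitary and $c^4<4gT$;
\item[(ii)] $z$ is periodic and the polynomial $X^2-\mathrm{We}\,X-\mathrm{Bo}$ has an irrational root.
\end{itemize}
Then $z$ is hypertranscendental.
\end{theo}

The inequality in (i) says that $c$ is less than the minimal speed of linear waves. This is the range in which solitary waves are known to occur. Condition (ii) holds as soon as $\mathrm{Bo}$ or $\mathrm{We}$ is irrational. The wave may be asymmetric or overhanging, and it may have any number of crests. The conclusion passes to the physical variables.

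\begin{coro}\label{cor}
Under the assumptions of Theorem~\ref{thm}, the complex velocity is a hypertranscendental function of the position. Moreover, if an arc of the free surface without vertical tangent is written as a graph $y=\eta(x)$, then $\eta$ is hypertranscendental.
\end{coro}

\begin{proof}[Proof of Corollary~\ref{cor}]
The complex velocity $V$ is locally defined by $z'=1/V(z)$. If $V$ were differentially algebraic, the field $\CC(z,V(z),V'(z),\dots)$ would have finite transcendence degree. It is stable under $d/dw$, so this contradicts Theorem~\ref{thm}.

Suppose now that $\eta$ is differentially algebraic, and write $z=X+i\eta(X)$ on the corresponding interval of $\RR$. Equation \eqref{eq:bern} expresses $|z'|^2=(X')^2(1+\eta'(X)^2)$ in terms of the height and the curvature of the arc. Hence $X'=R(X)$, where $R$ is algebraic over $\CC(\eta,\eta',\eta'')$. The field $\CC(x,R,\eta,\eta',\dots)$ has finite transcendence degree and is stable under $R\,d/dx$. Composing its elements with $X$ gives a field stable under $d/dw$ that contains $z$, and the same contradiction follows.
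\end{proof}

The nonlinear study of capillary--gravity waves goes back to the series expansions of Wilton \cite{Wi15}. For the bifurcation theory of periodic waves, see \cite{TJ85}. Solitary waves on deep water were computed by Longuet-Higgins \cite{LH89}. Their existence was proved by Iooss and Kirrmann \cite{IK96}, and their algebraic decay was studied by Sun \cite{Su97}.

When $g=0$ the problem can be solved explicitly. Crapper \cite{Cr57} discovered in 1957 the waves
$$z'(w)=\frac1c\left(\frac{1-A\zeta}{1+A\zeta}\right)^2,\qquad \zeta=e^{-2\pi iw/(cL)},\qquad \mathrm{We}=\frac{1-A^2}{1+A^2}.$$
Kinnersley \cite{Ki76} found their analogues in finite depth in terms of elliptic functions. Crowdy \cite{Cr00} explained such formulas by analytic continuation of the boundary condition, and Hur and Wheeler \cite{HW20} showed that Crapper's profiles also bound explicit flows with constant vorticity. Gravity is absent from all these solutions. Crapper's waves do persist for small $g>0$, by \cite{AAW14}, and it is natural to ask whether his formula persists too. Theorem~\ref{thm} gives a negative answer: along any continuous family of non-flat, differentially algebraic periodic waves with $g>0$, both $\mathrm{Bo}$ and $\mathrm{We}$ are rational, hence constant.

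The closest earlier work in the negative direction concerns singularities, mostly for $T=0$. Grant \cite{Gr73} and Tanveer \cite{Ta91} read Bernoulli's condition as an ordinary differential equation for the continuation of $z$ above the surface, with coefficients given by the reflected flow; see also \cite{PT02}. Our proof relies on their point of view. The numerical and asymptotic studies \cite{Lu16,CT16} find that the Riemann surface of a Stokes wave has infinitely many sheets, and certain time-dependent rational solutions are excluded in \cite{LZ21}. An infinite number of sheets does not imply hypertranscendence, as the logarithm shows. We know of no earlier theorem that excludes closed forms when $g$ and $T$ are both positive.

Since H\"older's theorem on the Gamma function \cite{Ho}, hypertranscendence has mainly been deduced from linear difference equations, for which there is now a Galois theory \cite{HS08,ADH21}. Two features keep \eqref{eq:bern} out of its reach:
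\begin{itemize}
\item the equation is nonlinear, and it involves derivatives of both $z$ and its reflection $\overline{z(\bar w)}$;
\item the reflection has order two, so that iterating it gives no new equation.
\end{itemize}
We use instead the fact that $z$ and its reflection generate differential fields of the same transcendence degree. When $gT\ne0$, the equation for the continuation has movable branch points at which $z'$ behaves like $(w-w_0)^{-4/3}$, an exponent familiar from Hele-Shaw flows with surface tension \cite{Ta93}. The expansion at such a point carries too much information on the reflected flow for the two degrees to be equal and finite, unless each field is algebraic over the other. We then count the conjugates at infinity and find at most two. This leaves no room for a cube root, and Liouville's theorem concludes.

The count of conjugates fails when both roots in (ii) are rational, and we do not settle these countably many pairs $(\mathrm{Bo},\mathrm{We})$. Nor do we treat water of finite depth.

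Section~\ref{sec:hydro} turns \eqref{eq:bern} into a differential system, and Section~\ref{sec:diff} describes the Puiseux solutions of that system. The algebraicity statement is proved in Section~\ref{sec:alg}, and Theorem~\ref{thm} in Section~\ref{sec:main}.

\section{Hydrodynamic setting}\label{sec:hydro}

From now on $z$ is a solitary or periodic wave. Replacing $z(w)$, $g$, $T$ by $z(cw)$, $g/c^2$, $T/c^2$, we may assume that $c=1$. We put $\omega=2\pi/L$ in the periodic case, and $\omega=0$ in the solitary case. For $\eps=\pm1$, let
$$\chi_\eps(k)=Tk^2+\eps k+\eps g .$$
Condition (i) of Theorem~\ref{thm} now reads $4gT>1$. Since $\chi_{-1}(\omega X)=T\omega^2(X^2-\mathrm{We}\,X-\mathrm{Bo})$, condition (ii) says that $\chi_{-1}$ has a root outside $\omega\QQ$.

For a meromorphic function $f$, write $f^*(w)=\overline{f(\bar w)}$. Let $\beta=(z')^{-1/2}$ be the branch that tends to $1$ as $\Im w\to-\infty$, and let $\alpha=\beta^*$. Thus $\beta$ is holomorphic and zero-free near $\HH^-$, and $\alpha$ is holomorphic and zero-free near $\HH^+$. In the periodic case both are $L$-periodic. On $\RR$ we have
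$$\frac1{|z'|}=\alpha\beta,\qquad \frac1{|z'|}\Im\frac{z''}{z'}=i(\alpha\beta'-\alpha'\beta).$$
Let $B/2$ be the constant in \eqref{eq:bern} and set $D=B+ig(z-z^*)$. This function is holomorphic near $\RR$, and
\begin{equation}\label{eq:D}
D=B-2g\Im z\qquad\text{on }\RR.
\end{equation}
Bernoulli's condition and the definition of $D$ give
\begin{equation}\label{eq:S}
2iT(\alpha\beta'-\alpha'\beta)=\alpha^2\beta^2-D,\qquad D'=ig(\beta^{-2}-\alpha^{-2}).
\end{equation}
We regard $\alpha$ as a coefficient and $(\beta,D)$ as the unknown. In terms of $p=\alpha/\beta$, the system \eqref{eq:S} is equivalent to
\begin{equation}\label{eq:P}
2iT\alpha^2p'=Dp^2-\alpha^4,\qquad \alpha^2D'=ig(p^2-1).
\end{equation}
Both systems make sense in any differential field containing $\CC$ among its constants. It is always understood that $\alpha$ and $\beta$ are nonzero.

\begin{rem}\label{rem:sym}
The system \eqref{eq:S} is preserved when $(\alpha,\beta)$ is replaced by $(-\alpha,-\beta)$. It is also preserved when $\alpha$ and $\beta$ are exchanged and the derivation is replaced by its opposite.
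\end{rem}

For $\alpha=1$, the system \eqref{eq:P} has the two equilibria $(p,D)=(\eps,1)$, $\eps=\pm1$. The matrix $M_\eps$ of the linearized system satisfies
\begin{equation}\label{eq:M}
M_\eps=\begin{pmatrix}-i\eps/T&-i/(2T)\\ 2ig\eps&0\end{pmatrix},\qquad \det(ikI-M_\eps)=-\frac{\chi_\eps(k)}{T}.
\end{equation}

\section{Differential setting}\label{sec:diff}

We refer to \cite{Ko73} for the basic facts of differential algebra. The differential field generated by $f$ over $\CC$ is denoted by $\CC\langle f\rangle$. In characteristic zero, a derivation extends uniquely to any algebraic extension. Therefore, if $F|K$ is an extension of differential fields of finite degree $d$, then a differential embedding of $K$ into an algebraically closed differential field has exactly $d$ extensions to $F$, and all of them are differential.

Let $\kk$ be an algebraically closed field containing $\CC$. The field of Puiseux series $\Pu(\kk)=\bigcup_{e\geq1}\kk((t^{1/e}))$ is algebraically closed. Its valuation is denoted by $\val$, with $\val t=1$. In a formal computation, $o(1)$ stands for a series of positive valuation.

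\subsection*{Puiseux solutions of the wave system}
We begin with the behavior at a finite point.

\begin{lem}\label{lem:finite}
Equip $\Pu(\kk)$ with the derivation $d/dt$, and let $\alpha$ be a unit of $\kk[[t]]$.
\begin{itemize}
\item[(a)] If $(\beta,D)\in\Pu(\kk)^2$ solves \eqref{eq:S}, then either $\val\beta=2/3$, or both $p$ and $D$ belong to $\kk[[t]]$.
\item[(b)] There is a solution with $\val\beta=2/3$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $b=\val\beta$, and suppose first that $b>0$. The first equation of \eqref{eq:S} gives $\val D=b-1$, and the second gives $\val D'=-2b$. If $b=1$, then $\val D=0$ and $\val D'>-1$, which is absurd. So $b\neq1$ and $\val D'=b-2$, whence $b=2/3$.

Suppose now that $b\leq0$. Then $\val p\geq0$. By \eqref{eq:P} we have $\val D'\geq0$, and so $\val D\geq0$. The system \eqref{eq:P} expresses $p'$ and $D'$ as polynomials in $p,D$ over $\kk[[t]]$. If $p$ or $D$ involved a nonintegral exponent, the least one, say $r$, would produce a term $t^{r-1}$ in $p'$ or $D'$. But all the nonintegral exponents in those polynomials are at least $r$. Hence $p,D\in\kk[[t]]$.

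(b) Put $Q=(4gT)^{-2}(1-Es^2)^2-s^4$. Since $Q$ is a unit of $\kk[[s,E]]$, the Cauchy problem
$$\frac{dt}{ds}=\frac{i\alpha(t)^2s^2}{gQ},\qquad \frac{dE}{ds}=\frac{2s(1-\alpha(t)^4s)}{Q},\qquad t(0)=E(0)=0,$$
has a solution in $\kk[[s]]^2$, and $t(s)$ has order exactly $3$. By inversion we view $s$ and $E$ as elements of $\kk[[t^{1/3}]]$, with $\val s=1/3$. Set
$$D=\frac1s,\qquad p=\frac{E-D^2}{4gT}.$$
Then $Q=s^4(p^2-1)$, and the two equations above become
$$\alpha^2D'=ig(p^2-1),\qquad \alpha^2E'=2ig(\alpha^4-D).$$
Consequently $4gT\alpha^2p'=\alpha^2(E'-2DD')=2ig(\alpha^4-Dp^2)$. Thus \eqref{eq:P} holds, and $\val p=-2/3$.
\end{proof}

To describe the behavior at infinity we use the following derivations of $\Pu(\CC)$:
$$\delta_\nu=i\nu\,t\frac{d}{dt}\quad(\nu\in\RR\setminus\{0\}),\qquad \delta_0=-t^2\frac{d}{dt}.$$
They represent $d/dw$ in the variables $t=e^{i\nu w}$ and $t=1/w$ respectively.

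\begin{lem}\label{lem:inf}
Let $\nu\in\RR$, equip $\Pu(\CC)$ with $\delta_\nu$, and let $\alpha=1+o(1)$. If $\nu=0$, assume that the coefficient of $t$ in $\alpha^{-2}$ is real.
\begin{itemize}
\item[(a)] Every solution of \eqref{eq:S} in $\Pu(\CC)^2$ satisfies $\beta=\eps+o(1)$ and $D=1+o(1)$, for some sign $\eps=\pm1$.
\item[(b)] If two distinct solutions have the same sign $\eps$, then $\chi_\eps(r\nu)=0$ for some rational $r>0$. In particular $\nu\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\val f'\geq\val f$ for every $f$, and $\val f'>0$ whenever $\val f\geq0$. We work with \eqref{eq:P}.

(a) Suppose that $\val p<0$. The first equation gives $\val(Dp^2)\geq\val p$, so $\val D>0$. The second gives $\val D'<0$, a contradiction.

Suppose that $\val p>0$. Then $Dp^2=1+o(1)$ and $D'=-ig+o(1)$. This is impossible if $\nu\neq0$, because the image of $\delta_\nu$ consists of series without constant term. If $\nu=0$, we get $D=-igt^{-1}(1+o(1))$, and so $p^2=(i/g)t(1+o(1))$. Let $a_1\in\RR$ be the coefficient of $t$ in $\alpha^{-2}$. The coefficient of $t$ in $D'=igp^2\alpha^{-2}-ig\alpha^{-2}$ is then $-1-iga_1\neq0$. This is impossible too, because no series in the image of $\delta_0$ has a term in $t$.

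Hence $\val p=0$. The first equation gives $Dp^2=1+o(1)$, so that $\val D=0$. The second then gives $p^2=1+o(1)$, and (a) follows.

(b) Let $Z=Z_0t^r+\cdots$, with $Z_0\in\CC^2\setminus\{0\}$, be the difference of the two vectors $(p,D)$. By (a) we have $r>0$ and $Z'=(M_\eps+o(1))Z$. Comparing the coefficients of $t^r$ yields $ir\nu Z_0=M_\eps Z_0$, also when $\nu=0$. We conclude with \eqref{eq:M} and $\chi_\eps(0)\neq0$.
\end{proof}

\section{Algebraicity over the reflected flow}\label{sec:alg}

We return to the functions $\alpha,\beta,D$ attached to the wave. Inside the field of germs of meromorphic functions at $0$, consider
$$K=\CC\langle\alpha\rangle,\qquad K^*=\CC\langle\beta\rangle,\qquad F=\CC\langle\alpha,\beta\rangle .$$
By \eqref{eq:S} we have $F=K(\beta,D)=K^*(\alpha,D)$. The map $f\mapsto f^*$ is an antilinear automorphism of $F$ that exchanges $K$ and $K^*$. The elements of $K$ are meromorphic in a neighborhood of $\HH^+$.

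\begin{propo}\label{prop:alg}
If $z$ is differentially algebraic, then the degrees $[F:K]$ and $[F:K^*]$ are finite and equal.
\end{propo}

Let $\kk$ be an algebraic closure of $K$, and extend the derivation to $\kk$. The Taylor map
$$\kk\longrightarrow\kk[[t]],\qquad f\longmapsto\widehat f=\sum_{j\geq0}f^{(j)}\frac{t^j}{j!},$$
is a morphism of $\CC$-algebras which transforms the derivation of $\kk$ into $d/dt$. In this section, $\Pu(\kk)$ carries the derivation $d/dt$, whose field of constants is $\kk$. The first step is to move the wave to a branch point without losing its differential equations.

\begin{lem}\label{lem:spec}
Assume that $\beta$ is transcendental over $K$. Then the system \eqref{eq:S} with coefficient $\widehat\alpha$ has a solution $(\widehat\beta,\widehat D)\in\Pu(\kk)^2$ such that $\val\widehat\beta=2/3$, and such that every differential polynomial over $\CC$ that vanishes at $\beta$ vanishes at $\widehat\beta$.
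\end{lem}

\begin{proof}
Suppose first that $\beta$ and $D$ are algebraically independent over $K$. Take the solution $(\widehat\beta,\widehat D)$ given by Lemma~\ref{lem:finite}(b). The Taylor map on $K$ extends to a ring morphism $K[\beta,\beta^{-1},D]\to\Pu(\kk)$ with $\beta\mapsto\widehat\beta$ and $D\mapsto\widehat D$. It commutes with the derivations by \eqref{eq:S}, which proves the lemma in this case.

Otherwise $F$ is a function field of one variable over $K$. Choose a place of $F|K$ at which $\beta$ vanishes, and a uniformizer $s\in F$. This gives a $K$-embedding of $F$ into $\kk((s))$. Let $v$ be the $s$-adic valuation. The derivation of $F$ is the restriction of
\begin{equation}\label{eq:der}
\sum_jc_js^j\longmapsto\sum_jc_j's^j+s'\sum_jjc_js^{j-1},
\end{equation}
since the two agree on $K(s)$, over which $F$ is algebraic.

If $v(s')\geq1$, then $v(f')\geq v(f)$ for all $f\in F$. The first equation of \eqref{eq:S} then gives $v(D)>0$, while the second gives $v(D')<0$. This is a contradiction. Hence $s'=s^{1-e}u(s)$ for some integer $e\geq1$ and some unit $u$ of $\kk[[s]]$.

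Applying the Taylor map to the coefficients of $u$, we obtain a unit $\widehat u(t,s)$ of $\kk[[t,s]]$. The solution of
$$\frac{dt}{ds}=\frac{s^{e-1}}{\widehat u(t,s)},\qquad t(0)=0,$$
has order $e$ in $s$. Inverting it gives $S\in\kk[[t^{1/e}]]$ with $\val S=1/e$ and $dS/dt=S^{1-e}\widehat u(t,S)$. It follows that
$$\kk((s))\longrightarrow\Pu(\kk),\qquad\sum_jc_js^j\longmapsto\sum_j\widehat{c_j}\,S^j,$$
is a field morphism that transforms \eqref{eq:der} into $d/dt$. Let $\widehat\beta$ and $\widehat D$ be the images of $\beta$ and $D$. They solve \eqref{eq:S} with coefficient $\widehat\alpha$, and $\val\widehat\beta>0$. By Lemma~\ref{lem:finite}(a), we have $\val\widehat\beta=2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Since $z$ is differentially algebraic, $K^*$ has finite transcendence degree over $\CC$, say $n$. By reflection, $K$ also has transcendence degree $n$, and $[F:K]=[F:K^*]$. It suffices to show that $\beta$ is algebraic over $K$, for then so are $\beta'$ and $D$.

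Assume the contrary, and let $(\widehat\beta,\widehat D)$ be given by Lemma~\ref{lem:spec}. The functions $\beta,\dots,\beta^{(n)}$ are algebraically dependent over $\CC$, hence so are $\widehat\beta,\dots,\widehat\beta^{(n)}$. Let $P\in\CC[X_0,\dots,X_n]$ be a nonzero polynomial of least total degree vanishing at the latter. By minimality, the linear operator
$$\mathcal L=\sum_{j=0}^n\frac{\partial P}{\partial X_j}\bigl(\widehat\beta,\dots,\widehat\beta^{(n)}\bigr)\frac{d^j}{dt^j}$$
is nonzero. Its kernel $\mathcal V$ in $\Pu(\kk)$ therefore has dimension at most $n$ over $\kk$.

Let $\mathcal D$ be the $\kk$-vector space of $\CC$-linear derivations of $\kk$. It has dimension $n$. Each $\partial\in\mathcal D$ acts coefficientwise on $\Pu(\kk)$ and commutes with $d/dt$. Applying $d/dt$ and $\partial$ to the relation $P(\widehat\beta,\dots,\widehat\beta^{(n)})=0$, we see that $\widehat\beta'$ and $\partial\widehat\beta$ belong to $\mathcal V$. Now
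$$\val\widehat\beta'=-1/3,\qquad\val\partial\widehat\beta\geq2/3 .$$
So the $\kk$-linear map $\mathcal D\to\mathcal V$, $\partial\mapsto\partial\widehat\beta$, is not surjective. As $\dim\mathcal V\leq\dim\mathcal D$, it is not injective either. Fix $\partial\neq0$ with $\partial\widehat\beta=0$.

The coefficients of $\widehat\alpha$ generate $K$ over $\CC$. Hence $a=\partial\widehat\alpha$ is a nonzero element of $\kk[[t]]$. Let $m=\val a$. Applying $\partial$ to the second equation of \eqref{eq:S} gives
$$(\partial\widehat D)'=2ig\,\widehat\alpha^{-3}a\in\kk[[t]],$$
so that $\partial\widehat D\in\kk[[t]]$. Applying $\partial$ to the first equation gives
$$\partial\widehat D=2\widehat\alpha\,a\,\widehat\beta^2-2iT\bigl(a\widehat\beta'-a'\widehat\beta\bigr).$$
The first term on the right has valuation $m+4/3$. The second has valuation exactly $m-1/3$, because $m\neq2/3$. Thus $\val\partial\widehat D=m-1/3$ is not an integer, a contradiction.
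\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $z$ be a differentially algebraic wave satisfying (i) or (ii). We must show that $z$ is flat. By Proposition~\ref{prop:alg}, the degree
$$d=[F:K]=[F:K^*]$$
is finite. The argument has three steps.
\begin{enumerate}
\item Expansion of the elements of $K$ at infinity.
\item The bound $d\leq2$.
\item Flatness of the surface.
\end{enumerate}

\begin{center}
Step 1: Expansion at infinity.
\end{center}

\begin{propo}\label{prop:exp}
There is a differential embedding $\iota:K\to(\CC((t)),\delta_\omega)$ over $\CC$ with the following properties.
\begin{itemize}
\item[(a)] The series $\iota(\alpha)$ satisfies the assumptions of Lemma~\ref{lem:inf} with $\nu=\omega$.
\item[(b)] If $f\in K$ has no pole in $\HH^+$ and $\val\iota(f)\geq0$, then $f$ is bounded on $\HH^+$.
\end{itemize}
\end{propo}

In the solitary case we need two classical results on asymptotic expansions, for which we refer to \cite{LR16}. A function $f$, holomorphic on a sector $\{|w|>R,\ \theta_1<\arg w<\theta_2\}$, has the \emph{Gevrey expansion} $\sum f_jw^{-j}$ if on each closed subsector there is $C>0$ such that
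$$\Bigl|f(w)-\sum_{j<N}f_jw^{-j}\Bigr|\leq C^{N+1}N!\,|w|^{-N}\qquad\text{for all }N\geq0 .$$
These functions form a differential algebra, and taking the expansion is a morphism of differential algebras.
\begin{itemize}
\item \emph{Watson's lemma.} This morphism is injective if $\theta_2-\theta_1>\pi$.
\item \emph{The Ramis--Sibuya theorem.} Let finitely many sectors cover a punctured neighborhood of $\infty$, and let a bounded holomorphic function be given on each. If the differences on the overlaps are $O(e^{-\sigma|w|})$ for some $\sigma>0$, then each function has a Gevrey expansion on its sector.
\end{itemize}

\begin{lem}\label{lem:gevrey}
Let $z$ be a solitary wave with $4gT>1$. Then $D(x)\to1$ as $x\to\pm\infty$. Moreover, for some $R',\theta'>0$, the function $\beta$ extends holomorphically to the sector
$$\Sigma=\{|w|>R',\ -\pi-\theta'<\arg w<\theta'\}$$
and has a Gevrey expansion there.
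\end{lem}

\begin{proof}
As $x\to\pm\infty$ on $\RR$, we have $\alpha\to1$, $p\to1$ and $D'\to0$. Integrating $2iTp'=D\alpha^{-2}p^2-\alpha^2$ over $[x,x+1]$ gives $D(x)(1+o(1))=1+o(1)$. So $D(x)\to1$.

Put $Y=(p-1,D-1)^\top$ and write \eqref{eq:P} as
\begin{equation}\label{eq:Y}
Y'=M_1Y+N(w,Y).
\end{equation}
Here $N$ is polynomial in $Y$ and holomorphic for $w$ near $\HH^+$. As $w\to\infty$ in $\HH^+$ and $Y\to0$, both $N(w,0)$ and $\partial_YN(w,Y)$ tend to $0$. By \eqref{eq:M}, the eigenvalues of $M_1$ are
$$\lambda_\pm=\frac{\pm\sqrt{4gT-1}-i}{2T}.$$

We first construct a small solution on $\HH^+_R=\{w\in\HH^+:|w|\geq R\}$. We have $\|e^{-isM_1}\|=O(e^{-s/(2T)})$ and $|w+is|\geq|w|$ for $s\geq0$ and $w\in\HH^+$. Consider the equation
$$Y_0(w)=-i\int_0^\infty e^{-isM_1}N\bigl(w+is,Y_0(w+is)\bigr)\,ds$$
in the space of continuous functions on $\HH^+_R$ that are holomorphic in the interior and tend to $0$ at infinity, with the supremum norm. For large $R$, the right-hand side is a contraction of a small ball centered at $0$. Its fixed point $Y_0=(p_0-1,D_0-1)^\top$ solves \eqref{eq:Y} in the interior, and by continuity on the two real half-lines. Set $\beta_0=\alpha/p_0$. This function is bounded on $\HH^+_R$.

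We now compare $Y_0$ with the solution $Y$ coming from the wave. On $[R,\infty)$, the difference $Z=Y-Y_0$ tends to $0$ and satisfies
$$Z'=M_1Z+G(w,Z),\qquad G(w,Z)=N(w,Y_0(w)+Z)-N(w,Y_0(w)).$$
We have $G(w,0)=0$, and the Lipschitz constant of $G$ in $Z$ is arbitrarily small for large $|w|$ and small $Z$. Let $Z_\pm$ and $G_\pm$ be the components in an eigenbasis of $M_1$, and fix a large real $x_0$. Since $Z$ is bounded and $\Re\lambda_+>0$, we have, for real $w\geq x_0$,
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_-(w)&=e^{\lambda_-(w-x_0)}\gamma+\int_{x_0}^we^{\lambda_-(w-\xi)}G_-(\xi,Z(\xi))\,d\xi,\\
Z_+(w)&=-\int_0^\infty e^{-\lambda_+s}G_+(w+s,Z(w+s))\,ds,
\end{aligned}
\end{equation}
where the constant $\gamma=Z_-(x_0)$ is small.

As $\Re\lambda_-<0$, there are $\theta\in(0,\pi/2)$ and $\sigma>0$ such that $\Re(\lambda_-\xi)\leq-2\sigma\Re\xi$ whenever $0\leq\arg\xi\leq\theta$. On $S=x_0+\{0\leq\arg\xi\leq\theta\}$, consider the continuous functions that are holomorphic in the interior and have finite norm
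$$\sup_{w\in S}e^{\sigma\Re(w-x_0)}|Z(w)|.$$
Take the first integral of \eqref{eq:Z} along a segment. In this norm, the two linear integral operators in \eqref{eq:Z} are bounded by $1/(\sigma\cos\theta)$ and $1/\Re\lambda_+$. So for large $x_0$, the right-hand side of \eqref{eq:Z} is a contraction of a small ball, and it has a fixed point. It is also a contraction of a small ball of bounded continuous functions on $[x_0,\infty)$. Hence this fixed point coincides with $Y-Y_0$ on $[x_0,\infty)$.

It follows that $\beta=\alpha/p$ extends holomorphically across $(x_0,\infty)$ to the interior of $S$, and that $\beta-\beta_0=O(e^{-\sigma\Re w})$ there. The same argument applies along the negative real axis, with the roles of $\lambda_+$ and $\lambda_-$ exchanged. Thus, for large $R'$ and small $\theta'$, the function $\beta$ is bounded and holomorphic on $\Sigma$. The sectors $\Sigma$ and $\{|w|>R',\ 0<\arg w<\pi\}$ cover a punctured neighborhood of $\infty$, and $\beta-\beta_0$ is exponentially small on their overlap. The Ramis--Sibuya theorem gives the result.
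\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
In the periodic case, $\alpha$ is a holomorphic function of $t=e^{i\omega w}$ near the closed unit disk, with value $1$ at $t=0$. We let $\iota$ be the Laurent expansion at $t=0$. Both properties are then clear.

In the solitary case, Lemma~\ref{lem:gevrey} shows that $\alpha=\beta^*$ has a Gevrey expansion in $t=1/w$ on the mirror image of $\Sigma$. This sector has opening greater than $\pi$. By Watson's lemma, the expansion is injective on $\CC[\alpha,\alpha',\dots]$, so it extends to an embedding $\iota$ of $K$. Every nonzero $f\in K$ is asymptotic to the leading term of $\iota(f)$ as $w\to\infty$, uniformly in $\HH^+$. This gives (b).

Finally, write $\iota(\alpha^{-2})=1+a_1t+\cdots$. Then $z'(x)=1+\overline{a_1}/x+O(x^{-2})$ on $\RR$. By \eqref{eq:D} and Lemma~\ref{lem:gevrey}, the function $\Im z$ is bounded on $\RR$. So $a_1$ is real, which gives (a).
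\end{proof}

\begin{center}
Step 2: The bound on the degree.
\end{center}

\begin{propo}\label{prop:deg}
We have $d\leq2$.
\end{propo}

\begin{proof}
Suppose that $d\geq3$. Let $\iota_1,\dots,\iota_d:F\to\Pu(\CC)$ be the extensions of $\iota$. Since $F=K(\beta,D)$, the pairs $(\iota_j(\beta),\iota_j(D))$ are $d$ distinct solutions of \eqref{eq:S} with coefficient $\iota(\alpha)$. Two of them have the same sign. By Lemma~\ref{lem:inf}(b) we have $\omega\neq0$, which settles the solitary case. In the periodic case, since $\chi_1$ has no positive root, we obtain $k_1\in\omega\QQ$, $k_1>0$, with
\begin{equation}\label{eq:k1}
\chi_{-1}(k_1)=Tk_1^2-k_1-g=0 .
\end{equation}

We now exchange the roles of $\alpha$ and $\beta$. Let $\beta_1=\iota_1(\beta)=\eps_1+o(1)$. The restriction of $\iota_1$ to $K^*$ has $d$ extensions to $F=K^*(\alpha,D)$. They send $(\alpha,D)$ to $d$ distinct pairs $(\alpha_j,D_j)$. By Remark~\ref{rem:sym}, the pairs $(\eps_1\alpha_j,D_j)$ solve \eqref{eq:S} with coefficient $\eps_1\beta_1=1+o(1)$, for the derivation $-\delta_\omega=\delta_{-\omega}$. Lemma~\ref{lem:inf} with $\nu=-\omega$ gives a sign $\eps$ and $k_2\in\omega\QQ$, $k_2>0$, such that $\chi_\eps(-k_2)=0$.

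If $\eps=-1$, the roots of $\chi_{-1}$ are $k_1$ and $-k_2$. If $\eps=1$, then $Tk_2^2-k_2+g=0$, and adding \eqref{eq:k1} yields
$$\frac1T=\frac{k_1^2+k_2^2}{k_1+k_2}\in\omega\QQ .$$
The roots of $\chi_{-1}$ are then $k_1$ and $1/T-k_1$. In either case both roots lie in $\omega\QQ$, which contradicts (ii).
\end{proof}

\begin{center}
Step 3: Flatness of the surface.
\end{center}

Let $\Pi\in K[X]$ be the characteristic polynomial of $D$ for the extension $F|K$. Given an embedding of $K$ into $\Pu(\CC)$, the roots of the image of $\Pi$ are the images of $D$ under the $d$ extensions of this embedding.

Let $w_0\in\HH^+$, and embed $K$ into $\CC((t))$ by Laurent expansion in $t=w-w_0$. The image of $\alpha$ is a unit of $\CC[[t]]$. Since $d\leq2$, every extension of this embedding to $F$ takes its values in $\CC((t^{1/2}))$. In particular, the image of $\beta$ cannot have valuation $2/3$. By Lemma~\ref{lem:finite}(a), all the roots of $\Pi$ at $w_0$ belong to $\CC[[t]]$. Hence the coefficients of $\Pi$ have no pole at $w_0$. The roots converge, since they are algebraic over the convergent series. So $\Pi$ splits into linear factors with holomorphic coefficients near every point of $\HH^+$.

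The germ $D$ can therefore be continued along every path in $\HH^+$. By the monodromy theorem, $D$ extends to a holomorphic function on $\HH^+$, which is a root of $\Pi$.

By Lemma~\ref{lem:inf}(a), the roots of $\iota(\Pi)$ are of the form $1+o(1)$. Thus the coefficients of $\iota(\Pi)$ have nonnegative valuation. By Proposition~\ref{prop:exp}(b), the coefficients of the monic polynomial $\Pi$ are bounded on $\HH^+$, and hence so is $D$. Since $D$ is real on $\RR$, it extends by reflection to a bounded entire function, and it is constant. By \eqref{eq:D}, the wave is flat. Theorem~\ref{thm} is proved. \qed

\end{document}
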